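\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}{Definition}
\newtheorem{Rm}{Remark}

\def\R{{\mathbb R}}
\def\CG{\mathcal G}
\def\CO{\mathcal O}
\def\CU{\mathcal U}
\def\CZ{\mathcal Z}
\def\Di{D\!\!\!\!/\,}

\begin{document}

\title{Associative Deformations and the Cross Product}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Akbulut and Salur extended McLean's theorem to arbitrary $G_2$
structures: the infinitesimal deformations of an associative
submanifold form the kernel of a twisted Dirac operator, and a
generic gauge transformation makes this operator onto. We give a
short proof of both statements. We take as the deformation equation
the condition that the cross product of two tangent vector fields is
tangent. One use of the Leibniz rule gives the Dirac operator together
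with its twisting term, and transversality is read off from the same
equation.
\end{abstract}

\maketitle

\setcounter{section}{-1}

\section{Introduction}

We study the deformations of an associative submanifold $Y^3$ of a
manifold with a $G_2$ structure $(M^7,\varphi)$. For integrable
$\varphi$, McLean \cite{m} identified the infinitesimal deformations
with the kernel of a Dirac operator on the normal bundle $\nu$. The main
result of Akbulut and Salur \cite[Theorem 4]{as1} removes the
integrability assumption by twisting the connection on $\nu$. Its
companion \cite[Theorem 6]{as1} makes the deformation space smooth by a
generic rotation of the tangent planes. We reprove these as Theorems 3
and 4 below. The Seiberg-Witten constructions of \cite{as1} are not
discussed here.

Everything comes from one equation. Push an orthonormal frame
$e_1,e_2,e_3$ of $Y$ forward to a frame $E_1,E_2,E_3$ of a nearby
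submanifold. That submanifold is associative exactly when
$$E_1\times E_2\equiv 0 \pmod{E_1,E_2,E_3}.$$
Moving $Y$ along a normal field $v$ changes the left side by
$e_3\times\Di_A v$ to first order, and this is the generalized McLean
theorem. Tilting $e_3$ to $e_3+w$ changes it by $-w$, and this is
transversality.

The closest earlier argument is in \cite[Lemma 5, Theorem 6]{as2}, and
the idea of differentiating $e_3=e_1\times e_2$ comes from there.
Akbulut and Salur apply it to orthonormal frames in a fixed $\R^7$ to
find the tangent space of the associative Grassmannian, with the help
of the associator $\chi$. They then pass to $M$ by Lie derivatives of
frames and a local normal form for integrable $\varphi$; see also the
outline in \cite[\S3.1]{gw}. The other short proofs we know use the
equation $\chi|_Y=0$, and so rest on the theory of the associator in
\cite{hl}. Gayet \cite[\S2.1]{g} linearizes it by a Lie derivative of
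$*\varphi$, and gets smoothness from the implicit function theorem on a
Banach bundle. Doan and Walpuski \cite[\S2.4]{dw} give a brief
linearization without the term coming from $\nabla\varphi$.

The simplification here is to use the cross product relation as the
nonlinear equation itself, for frames which need not be orthonormal,
and to differentiate it directly in $M$. The only fact needed about
$G_2$ is then the formula (\ref{norm}) for the length of a cross
product. We do not use $\chi$, $*\varphi$, the associator equality, the
homogeneous space $G_2/SO(4)$, or adapted coordinates, and the
integrable case needs no separate argument. The equation takes values
in the fixed bundle $\nu$, and smoothness follows from the usual
quadratic estimate, with no implicit function theorem or nonlinear
regularity theory. Transversality needs no unique continuation, which
\cite{as1} uses. The last step, from a transversal family to its generic
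member, is the standard argument of Smale \cite{s}, which we include
for completeness.

\section{Preliminaries}

A $G_2$ structure $\varphi\in\Omega^3(M)$ determines a metric and a
cross product on $TM$, which satisfy (see \cite{hl})
\begin{equation}\label{norm}
\langle u\times u',w\rangle=\varphi(u,u',w),\qquad
|u\times w|^2=|u|^2|w|^2-\langle u,w\rangle^2 .
\end{equation}
Let $\nabla$ be the Levi-Civita connection. The structure is
\emph{integrable} if $\nabla\varphi=0$.

\begin{Def}
An oriented $3$-plane $L\subset T_xM$ is \emph{associative} if
$\varphi|_L=vol(L)$. An oriented submanifold $Y^3\subset M$ is
\emph{associative} if all its tangent planes are.
\end{Def}

\begin{Lem}\label{alg}
A $3$-plane $L$ with positive orthonormal basis $e_1,e_2,e_3$ is
associative if and only if $e_1\times e_2=e_3$. In that case
$L\times L\subset L$ and $L\times L^\perp\subset L^\perp$, and for
$u\in L$ and $n,n_1,n_2,n_3\in L^\perp$ we have
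$u\times(u\times n)=-|u|^2n$ and
\begin{equation}\label{cliff}
e_3\times\sum_{i=1}^3 e_i\times n_i=n_1\times e_2+e_1\times n_2-n_3 .
\end{equation}
\end{Lem}

\begin{proof}
The unit vectors $e_1\times e_2$ and $e_3$ are equal exactly when their
inner product $\varphi(e_1,e_2,e_3)$ is $1$. Permuting the basis
cyclically gives $L\times L\subset L$. Since $w\mapsto u\times w$ is
skew-adjoint, $L\times L^\perp\subset L^\perp$ follows. Skew-adjointness
and (\ref{norm}) also give
$$u\times(u\times w)=-|u|^2w+\langle u,w\rangle u .$$
Polarizing in $u$, we see that $u\times(u'\times w)$ is alternating on
mutually orthogonal triples. Hence
$e_3\times(e_i\times n_i)=n_i\times(e_3\times e_i)$ for $i=1,2$, which
gives the first two terms of (\ref{cliff}). The third is
$e_3\times(e_3\times n_3)=-n_3$.
\end{proof}

So on an associative submanifold $Y$ the cross product is a Clifford
multiplication of $TY$ on the normal bundle $\nu$. Let $A_0$ be the
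connection on $\nu$ induced by $\nabla$. As in \cite{as1,as2} we write
$ad(\nu)=\mathrm{End}(\nu)$. Each connection $A=A_0+a$, with
$a\in\Omega^1(Y,ad(\nu))$, has a Dirac operator
$$\Di_A v=\sum_{i=1}^3 e_i\times\nabla^A_{e_i}v ,\qquad v\in\Omega^0(\nu).$$

Suppose $Y$ is closed, and let $H^k$ be the Sobolev space of sections of
$\nu$ with $k$ derivatives in $L^2$. For $u\neq0$ the map
$n\mapsto u\times n$ is invertible and skew-adjoint, so $\Di_A$ is
elliptic and differs from its adjoint by a term of order zero. Linear
elliptic theory \cite[Chapter III]{lm} therefore says that
$\Di_A:H^{k+1}\to H^k$ is Fredholm of index zero for all $k\geq0$, and
that its kernel and its cokernel $\ker\Di_A^*$ consist of smooth
sections.

\section{Grassmann Bundles}

Let $\tilde M\to M$ be the bundle of oriented $3$-planes in $TM$, and
$\tilde M_\varphi\subset\tilde M$ the set of associative ones. An
imbedding $f:Y\hookrightarrow M$ has a Gauss map
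$\tilde f:Y\to\tilde M$, given by $\tilde f(y)=df(T_yY)$. We now write
down an equation for $\tilde M_\varphi$ near the tangent planes of a
given associative submanifold $Y\subset M$.

Use the exponential map to identify a tubular neighborhood
$\pi:U\to Y$ with a neighborhood of the zero section of $\nu$. This
identifies $\ker d\pi_x$ with $\nu_{\pi(x)}$ for every $x\in U$. Since $Y$
is odd dimensional it has a unit vector field $e_3$. Fix one, and
complete it locally to a positive orthonormal frame $e_1,e_2,e_3$.

Let $\CO\subset\tilde M$ be the open set of planes $L\subset T_xM$,
$x\in U$, such that $\varphi|_L>0$ and $d\pi|_L$ is an orientation
preserving isomorphism. For $L\in\CO$ let $E_i\in L$ be the lift of
$e_i$. As $T_xM=L\oplus\nu_{\pi(x)}$, there is a unique decomposition
\begin{equation}\label{eq}
E_1\times E_2=\sum_{i=1}^3\lambda_iE_i+\beta(L),\qquad
\beta(L)\in\nu_{\pi(x)} .
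\end{equation}
The left side depends on $e_1,e_2$ only through $e_1\wedge e_2=*e_3$. So
$\beta$ is a well defined smooth section of the pull-back of $\nu$ to
$\CO$.

\begin{Lem}\label{beta}
$\beta^{-1}(0)=\CO\cap\tilde M_\varphi$. For $y\in Y$ and $w\in\nu_y$,
\begin{equation}\label{tilt}
\beta\big(\mathrm{span}(e_1,e_2,e_3+w)\big)=-w .
\end{equation}
\end{Lem}

\begin{proof}
An associative plane is closed under the cross product, so $\beta$
vanishes on it. Conversely, let $\beta(L)=0$ and let $u,u'$ be an
orthonormal basis of $\mathrm{span}(E_1,E_2)$. Then $u\times u'$ is a
multiple of $E_1\times E_2$, so it lies in $L$. Thus $u,u',u\times u'$
is an orthonormal basis of $L$ on which $\varphi$ equals $1$. It is a
positive basis because $\varphi|_L>0$, so $L$ is associative. For the
plane in (\ref{tilt}) we have $E_1\times E_2=e_3=E_3-w$.
\end{proof}

By (\ref{tilt}), $d\beta$ is onto $\nu_y$ at each plane $T_yY$. Hence
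$\tilde M_\varphi$ is a submanifold near these planes, and its tangent
space at $T_yY$ is $\ker d\beta$.

\section{Deformations}

We use the setting of \cite{as1}. Let $Im(Y,M)$ be the space of
imbeddings, $\CZ(Y)$ the space of maps $Y\to\tilde M$ which cover an
imbedding, and $\CZ_\varphi(Y)$ the subspace of maps into
$\tilde M_\varphi$. Their tangent spaces are the spaces of sections of
the pull-backs of $TM$, $T\tilde M$ and $T\tilde M_\varphi$. The
associative imbeddings are the preimage of $\CZ_\varphi(Y)$ under
$$\Phi:Im(Y,M)\to\CZ(Y),\qquad \Phi(f)=\tilde f .$$
Vector fields tangent to an associative $Y$ only reparametrize it, so
$d\Phi$ takes them into $T\CZ_\varphi(Y)$. The (Zariski) \emph{tangent
space} to the associative submanifolds at $Y$ is the space of
$v\in\Omega^0(\nu)$ with $d\Phi(v)\in T\CZ_\varphi(Y)$.

For a $C^1$-small $v\in\Omega^0(\nu)$ let $f_v(y)=\exp_yv(y)$ and
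$Y_v=f_v(Y)$, and put
$$F(v)=\beta\circ\tilde f_v\in\Omega^0(\nu).$$
By Lemma \ref{beta}, $Y_v$ is associative if and only if $F(v)=0$, and
$d\beta$ identifies $T\CZ(Y)/T\CZ_\varphi(Y)$ with $\Omega^0(\nu)$. So the
tangent space is the kernel of $dF_0=d\beta\circ d\Phi$, and $\Phi$ is
transversal to $\CZ_\varphi(Y)$ at $Y$ exactly when $dF_0$ is onto.

\begin{Thm}\label{main}
Let $Y$ be an associative submanifold of a manifold with a $G_2$
structure $(M,\varphi)$. Define $a\in\Omega^1(Y,ad(\nu))$ by
$$a(e_1)=a(e_2)=0,\qquad
\langle a(e_3)v,n\rangle=-(\nabla_v\varphi)(e_1,e_2,n)
\quad\text{for } v,n\in\nu,$$
and let $A=A_0+a$. Then the associative submanifolds of $M$ have tangent
space $\ker\Di_A$ at $Y$, and $a=0$ when $\varphi$ is integrable.

If $Y$ is closed and $\Di_A$ has zero cokernel, the space of associative
submanifolds is smooth of dimension zero at $Y$: its tangent space
vanishes, and $Y$ is isolated in it in the $C^1$ topology.
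\end{Thm}

\begin{proof}
Fix $y\in Y$ and consider (\ref{eq}) for the tangent plane of $Y_{tv}$
at $f_{tv}(y)$, so that $E_i=df_{tv}(e_i)$. At $t=0$ we have $E_i=e_i$,
$(\lambda_1,\lambda_2,\lambda_3)=(0,0,1)$ and $\beta=0$, and
$\nabla_tE_i=\nabla_{e_i}v$ because $\nabla$ is torsion free. The
covariant derivative of (\ref{eq}) at $t=0$ is therefore
$$(\nabla_v\times)(e_1,e_2)+\nabla_{e_1}v\times e_2+e_1\times\nabla_{e_2}v
=\sum_i\dot\lambda_ie_i+\nabla_{e_3}v+dF_0(v).$$
Take normal components. The first term gives $-a(e_3)v$. The tangential
parts of the $\nabla_{e_i}v$ drop out, since $TY\times TY\subset TY$. By
(\ref{cliff}), what remains is
\begin{equation}\label{lin}
dF_0(v)=\nabla^A_{e_1}v\times e_2+e_1\times\nabla^A_{e_2}v-\nabla^A_{e_3}v
=e_3\times\Di_Av .
\end{equation}
Multiplication by $e_3$ is an isometry of $\nu$, so
$\ker dF_0=\ker\Di_A$. By its definition, $a=0$ when $\nabla\varphi=0$.

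Now let $Y$ be closed and the cokernel zero. The index is zero, so
$\Di_A:H^1\to L^2$ is invertible. The value $F(v)(y)$ is a smooth function
of the $1$-jet of $v$ at $y$, and $F(0)=0$. So for $C^1$-small $v$,
Taylor's formula and (\ref{lin}) give the pointwise bound
$$|F(v)-e_3\times\Di_Av|\leq C\big(|v|+|\nabla^{A_0}v|\big)^2 .$$
If $F(v)=0$ it follows that
$$\|v\|_{H^1}\leq C'\|\Di_Av\|_{L^2}\leq C''\|v\|_{C^1}\|v\|_{H^1},$$
and so $v=0$ once $\|v\|_{C^1}<1/C''$. Every submanifold $C^1$-close to
$Y$ is some $Y_v$, hence $Y$ is isolated.
\end{proof}

\begin{Rm}
In general $A$ cannot be taken to be a metric connection, so the values
of $a$ must be allowed to be arbitrary endomorphisms. To see this, split
$\R^7=\R^3\oplus\R^4$ with $\R^3$ associative for the standard form
$\varphi_0$. The maps $J_i=e_i\times$ generate an action of the
quaternions on $\R^4$, so they commute with some orthogonal complex
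structure $I$. Let $(y,z)$ be coordinates on $T^3\times\R^4$, let
$\rho(y_1)$ be a nonconstant function, and put $P=\exp(\rho J_1I)$. Let
$\varphi$ have the coefficients of $\varphi_0$ in the coframe
$(dy,P\,dz)$.

All the tori $T^3\times\{z\}$ are associative. So, in the corresponding
orthonormal frame of $\nu$, the fields $v=Pz_0$ with $z_0\in\R^4$ are
infinitesimal deformations of $T^3\times\{0\}$. If the Dirac operator of
$d+\sum\alpha_i\,dy_i$ kills them all, then $\rho'I=\sum J_i\alpha_i$, and
hence $-4\rho'=\sum\mathrm{tr}(IJ_i\alpha_i)$. Since $IJ_i$ is symmetric,
the $\alpha_i$ cannot all be skew.
\end{Rm}

\section{Transversality}

Let $\CG$ be the gauge group of smooth sections of $SO(TM)\to M$, with
the topology of $C^\infty$ convergence on compact sets. It is separable
and completely metrizable, so its residual subsets are dense. It acts on
$\tilde M$, and we perturb the Gauss map by
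$$\tilde\Phi:\CG\times Im(Y,M)\to\CZ(Y),\qquad
\tilde\Phi(s,f)=\Phi_s(f)=s\cdot\tilde f .$$
The form $s^*\varphi$ is a $G_2$ structure with the same metric as
$\varphi$, and $s$ is a diffeomorphism of $\tilde M$ carrying
$\tilde M_{s^*\varphi}$ onto $\tilde M_\varphi$. Hence $\Phi_s$ is
transversal to $\CZ_\varphi(Y)$ if and only if $\Phi$ is transversal to
$\CZ_{s^*\varphi}(Y)$. By (\ref{lin}) and the vanishing of the index,
this says that every $s^*\varphi$-associative imbedding of $Y$ has an
invertible Dirac operator.

\begin{Thm}\label{trans}
Let $Y$ be a closed oriented $3$-manifold. Then $\tilde\Phi$ is
transversal to $\CZ_\varphi(Y)$. For all $s$ in a residual subset of
$\CG$, the map $\Phi_s$ is transversal to $\CZ_\varphi(Y)$, and so $\Phi$
is transversal to $\CZ_{s^*\varphi}(Y)$.
\end{Thm}

\begin{proof}
Let $\tilde\Phi(s_0,f_0)\in\CZ_\varphi(Y)$. Since
$\tilde\Phi(s_0s,f)=s_0\tilde\Phi(s,f)$, after replacing $\varphi$ by
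$s_0^*\varphi$ we may assume that $s_0=1$ and that $f_0$ is the inclusion
of an associative submanifold. For $w\in\Omega^0(\nu)$ consider the skew
endomorphism
$$h_w(u)=\langle u,e_3\rangle w-\langle u,w\rangle e_3$$
of $TM|_Y$. Extend it to $M$, linearly in $w$, by parallel transport
along the normal geodesics and a fixed cutoff function. To first order
in $t$, $\exp(th_w)$ takes $e_1,e_2,e_3$ to $e_1,e_2,e_3+tw$. So by
(\ref{tilt})
\begin{equation}\label{onto}
d\beta\circ d\tilde\Phi\,(h_w,0)=-w .
\end{equation}
As $w$ is arbitrary, $\tilde\Phi$ is transversal to $\CZ_\varphi(Y)$.

For the second statement we reduce to Sard's theorem in finite
dimensions, near the same point $(1,f_0)$. Let $\Pi$ be the $L^2$
projection onto $N=\ker\Di_A$. Let $K=e_3\times\ker\Di_A^*$, which is a
complement to the image of $dF_0$. For $s$ near $1$ put
$F_s(v)=\beta\circ(s\cdot\tilde f_v)$, and define near the origin
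$$G_s:K\times H^3\to H^2\times N,\qquad
G_s(k,v)=\big(F_{s\exp(h_k)}(v),\,\Pi v\big).$$
In dimension three, composition with smooth functions acts smoothly on
$H^2\subset C^0$. So $G_s$ is smooth, and $G_s$ and $dG_s$ are continuous
in $(s,k,v)$. By (\ref{lin}) and (\ref{onto}) the derivative of $G_1$ at
the origin is the isomorphism
$$(k,v)\mapsto(e_3\times\Di_Av-k,\ \Pi v).$$

The inverse function theorem with parameters now gives open
neighborhoods $\CU\subset\CG$ of $1$ and $B_1\times B_2\subset K\times H^3$
of the origin, and a compact ball $\Delta\subset N$ centered at $0$, with
the following properties. For $s\in\CU$, the derivative $dG_s$ is
invertible on $B_1\times B_2$. For $x$ in a neighborhood of $\Delta$, the
equation $G_s(k,v)=(0,x)$ has exactly one solution
$(\kappa_s(x),v_s(x))\in B_1\times B_2$. This solution is smooth in $x$,
and $\kappa_s$ and $d\kappa_s$ are continuous in $(s,x)$. Differentiating
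the equation shows that $\Pi$ maps the kernel of $dF_{s\exp(h_k)}$ at
$v_s(x)$, where $k=\kappa_s(x)$, isomorphically onto
$\ker d\kappa_s(x)$.

Call $s\in\CU$ \emph{bad} if $F_s$ has a zero $v\in B_2$, with
$\Pi v\in\Delta$, at which $dF_s$ has nonzero kernel. Since
$\dim N=\dim K$, this says that $0$ is a critical value of
$\kappa_s|_\Delta$. As $\Delta$ is compact, the bad set is closed in
$\CU$. If $k\in B_1$ is a regular value of $\kappa_s$ and
$s\exp(h_k)\in\CU$, then $s\exp(h_k)$ is not bad. By Sard's theorem there
are such $k$ arbitrarily close to $0$. So the bad set is nowhere dense.

Suppose that $(s,f)\in\tilde\Phi^{-1}\CZ_\varphi(Y)$ is close to
$(1,f_0)$, and that $\Phi_s$ is not transversal at $f$. Then $f(Y)=Y_v$
with $v\in B_2$, $\Pi v\in\Delta$ and $F_s(v)=0$. The Dirac operator of
$Y_v$ for $s^*\varphi$ is not onto and has index zero. So by Theorem
\ref{main}, $Y_v$ has a nonzero infinitesimal $s^*\varphi$-associative
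deformation. Adding a field tangent to $Y_v$ makes it tangent to the
fibers of $\pi$, and it is then a nonzero element of the kernel of $dF_s$
at $v$. Hence $s$ is bad.

Thus each point of $\tilde\Phi^{-1}\CZ_\varphi(Y)$ has a neighborhood in
which the pairs $(s,f)$ with $\Phi_s$ not transversal at $f$ project to a
nowhere dense subset of $\CG$. The space $\CG\times Im(Y,M)$ is second
countable in the $C^\infty$ topology, so countably many of these
neighborhoods cover $\tilde\Phi^{-1}\CZ_\varphi(Y)$. The complement of
the union of the corresponding nowhere dense sets is the required
residual set.
\end{proof}

\end{document}
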